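\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Mean Curvature Flow with Random Mobility]{Strong Homogenization of Mean Curvature Flow with Random Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mean curvature flow in $\R^d$ with a rapidly oscillating drag coefficient, the inverse of the mobility. In every dimension and through all singularities, the level-set flow converges uniformly to mean curvature flow with the averaged drag. Neither periodicity nor mixing is needed. It suffices that the drag is bounded from below, converges weakly, and has bounded $p$-th moments for some $p>d/2$, and the exponent $d/2$ cannot be lowered. In particular, the flow homogenizes in stationary ergodic media. The convergence is strong: at every time the areas of the level-sets converge as well. The proof combines compensated compactness with $L^1$ bounds on the mean curvature that do not see the mobility, following ideas of Evans and Spruck and of Kr\"amer and Laux.

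\medskip

\noindent\textbf{Mathematical Subject Classification (MSC2020)}:
35B27; 53E10 (Primary); 35D40; 35R60; 49Q20 (Secondary).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interface that is driven by surface tension through an impure material meets a different resistance in different places. The basic model is
\begin{equation}\label{eq:law}
  m\Big(\frac{x}{\eps}\Big)V=-H,
\end{equation}
where $V$ is the normal velocity, $H$ is the mean curvature, and the drag $m$ is the inverse of the mobility. The homogenization problem asks for the motion law that remains as $\eps\downarrow0$. It has been solved for periodic $m$. We solve it for random $m$, and more generally for weakly convergent sequences of coefficients.

\medskip

Our main result states that the level-set solutions of~\eqref{eq:law} converge uniformly to the level-set solution of $\overline m\,V=-H$, where $\overline m$ is the mean of $m$. The drag may be unbounded, provided it has a finite moment of some order $p>d/2$. For $p<d/2$ the statement is false, because the interface leaves behind small islands that dissolve too slowly. We also prove that the areas converge. Thus the medium creates neither wiggles nor multiple sheets that carry area in the limit.

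\medskip

The key tool comes from the recent work of Kr\"amer and Laux~\cite{KL}. Evans and Spruck~\cite{ESIV} discovered that, for their regularization of the level-set equation, the $L^1$ norm of the mean curvature does not increase. They deduced the convergence of the energies by pairing the curvature with the uniformly converging level-set function. Kr\"amer and Laux transferred this argument to a median filter, and their proof uses only that velocity and curvature have matching \emph{signs}. A positive drag, however wild, does not change signs. So the estimate is uniform in the medium, and this makes it a tool for homogenization. Other developments of the Evans--Spruck estimate can be found in~\cite{UL,KLT}.

\medskip

The closest earlier work is that of Morfe. He proved homogenization in periodic media, both for level-set equations that include~\eqref{eq:law}~\cite{MorfeLS} and for the Allen--Cahn equation~\cite{MorfeAC}, building on the approach of Barles and Souganidis~\cite{BS}. His coefficients are bounded from above and below, and they may also depend on the normal. An oscillating surface tension leads to different phenomena, most notably pinning; see~\cite{BCN,FM}. There is also a large literature on forced mean curvature flow in the hyperbolic scaling, where the limit equation is of first order; see~\cite{LS,CM} for periodic and~\cite{AC} for random media. In the parabolic scaling of~\eqref{eq:law}, we know of no earlier homogenization result for random media.

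\medskip

Two features of periodic media are lost here. First, comparison with lattice translates makes periodic solutions equicontinuous on scales above $\eps$. Second, the cell problem for a plane splits into independent equations on parallel hyperplanes, and for an irrational normal a periodic function has the same mean on all of them, uniformly. A random medium typically contains arbitrarily large flat patches with the wrong mean. In addition, a general weakly convergent sequence may oscillate exactly across the moving front. We therefore never average over hypersurfaces. Instead we solve a nonlinear corrector problem whose level-sets are mean convex, and we pass to the limit in an identity in which the drag is integrated over volumes.

\medskip

Several further ingredients are borrowed. The perturbed test function method is due to Evans~\cite{Evans}. Mean convexity was used as a source of energy convergence by De Philippis and Laux~\cite{DPL}. Measuring the tilt of the normal against a calibration is the relative entropy idea of Fischer, Hensel, Laux, and Simon~\cite{FHLS}. Our pointwise estimate rests on Allard's monotonicity formula~\cite{Allard}. We do not treat drag that depends on the normal, diffuse interfaces, or the endpoint $p=d/2$.

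\section{Main Results}\label{sec:main}

Throughout, $d\geq2$. For a smooth function $\phi$ with $\nabla\phi\neq0$ we write
\[
  F[\phi]:=|\nabla\phi|\,\nabla\cdot\Big(\frac{\nabla\phi}{|\nabla\phi|}\Big)
  =\Delta\phi-\frac{\nabla\phi\cdot\nabla^2\phi\,\nabla\phi}{|\nabla\phi|^2}.
\]
Given a smooth positive function $m$ and $u_0\in C_c^\infty(\R^d)$, we consider the level-set equation
\begin{equation}\label{eq:flow}
\left\{
\begin{aligned}
  m\,\partial_tu&=F[u]&&\text{in }\R^d\times(0,\infty),\\
  u&=u_0&&\text{on }\R^d\times\{t=0\}.
\end{aligned}
\right.
\end{equation}
By its solution we mean the unique continuous viscosity solution with bounded spatial support; see Section~\ref{sec:existence}. The associated energy is
\[
  E(u):=\int_{\R^d}|\nabla u|\,dx=\int_\R\Per(\{u>c\})\,dc.
\]

\begin{definition}\label{def:admissible}
A sequence $m_k\in C^\infty(\R^d)$ is \emph{admissible with limit} $\overline m\in C^\infty(\R^d)$ if there are $\lambda,\Lambda>0$ and $p>d/2$ such that $m_k\geq\lambda$, $m_k\rightharpoonup\overline m$ weakly in $L^p_{loc}(\R^d)$, and
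\begin{equation}\label{eq:moment}
  \limsup_{k\to\infty}\int\zeta\,m_k^p\,dx\leq\Lambda\int\zeta\,dx
  \qquad\text{for all }0\leq\zeta\in C_c(\R^d).
\end{equation}
\end{definition}

Nothing is assumed about the size of the derivatives of $m_k$. If $\lambda\leq m_k\leq C$, admissibility just means weak-$*$ convergence to $\overline m$.

\begin{theorem}[Convergence to Viscosity Solution]\label{the:viscosity}
Let $m_k$ be admissible with limit $\overline m$, and let $u_0\in C_c^\infty(\R^d)$. Denote by $u_k$ and $u$ the solutions of~\eqref{eq:flow} with drag $m_k$ and $\overline m$, respectively. Then $u_k\to u$ uniformly on $\R^d\times[0,T]$ for every $T<\infty$.
\end{theorem}

The energies converge too, at every time and without any preparation of the data.

\begin{theorem}[Strong Convergence]\label{the:strong}
In the situation of Theorem~\ref{the:viscosity}, for every $t\geq0$ we have $E(u_k(\cdot,t))\to E(u(\cdot,t))$ and
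\begin{equation}\label{eq:perimeters}
  \lim_{k\to\infty}\int_\R\big|\Per(\{u_k(\cdot,t)>c\})-\Per(\{u(\cdot,t)>c\})\big|\,dc=0.
\end{equation}
\end{theorem}

Now let $m$ be a stationary ergodic random field with $\mathbb E[m(0)^p]<\infty$. By the ergodic theorem~\cite[Theorem 7.2]{JKO}, almost surely $m(\cdot/\eps)\rightharpoonup\mathbb E[m(0)]$ in $L^p_{loc}$ and $m^p(\cdot/\eps)\rightharpoonup\mathbb E[m(0)^p]$ in $L^1_{loc}$ as $\eps\downarrow0$. This gives the following.

\begin{corollary}[Stochastic Homogenization]\label{cor:random}
Let $m\geq\lambda>0$ be a stationary ergodic random field on $\R^d$ with smooth realizations and $\mathbb E[m(0)^p]<\infty$ for some $p>d/2$. Then almost surely, for every $u_0\in C^\infty_c(\R^d)$, the solutions $u_\eps$ of~\eqref{eq:flow} with drag $m(\cdot/\eps)$ converge as $\eps\downarrow0$ to the solution of
\[
  \mathbb E[m(0)]\,\partial_tu=F[u],\qquad u(\cdot,0)=u_0,
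\]
in the sense of Theorems~\ref{the:viscosity} and~\ref{the:strong}.
\end{corollary}

\begin{proposition}[Sharpness]\label{pro:sharp}
For $1\leq p<d/2$ there is a stationary ergodic field $m\geq1$ with smooth realizations and $\mathbb E[m(0)^p]<\infty$ for which the uniform convergence in Corollary~\ref{cor:random} almost surely fails.
\end{proposition}

Section~\ref{sec:idea} explains the argument informally. Section~\ref{sec:existence} constructs the regularized flows and the correctors. Theorem~\ref{the:viscosity} is proved in Section~\ref{sec:viscosity} and Theorem~\ref{the:strong} in Section~\ref{sec:energy}. A pointwise estimate needed on the way is supplied in Section~\ref{sec:pointwise}, and Section~\ref{sec:example} contains the proof of Proposition~\ref{pro:sharp}.

\section{Idea of Proof}\label{sec:idea}

Pretend that all functions are smooth and have no critical points, and write $\nu=\nabla u/|\nabla u|$ and $H=\nabla\cdot\nu$. Then $\partial_tH=\nabla\cdot(A\nabla\partial_tu)$ with a non-negative matrix $A$. Since $H$ and $\partial_tu$ have the same sign,
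\[
  \frac{d}{dt}\int|H|\,dx=\int\sign(\partial_tu)\,\nabla\cdot(A\nabla\partial_tu)\,dx\leq0.
\]
The drag has dropped out. For any function $\zeta$ we obtain
\[
  E(u_k)=\int\nu_k\cdot\nabla\zeta\,dx-\int H_k\,(u_k-\zeta)\,dx\leq E(\zeta)+C\|u_k-\zeta\|_\infty.
\]
With $\zeta=u$, uniform convergence implies convergence of the energies. This is the mechanism of~\cite{ESIV,KL}. In those papers uniform convergence follows from the monotonicity and consistency of the approximation. Here it is the main difficulty, and we use the same mechanism to obtain it.

\medskip

Given a test function $\phi$ on a ball $B$, we need $v_k\to\phi$ with $F[v_k]/m_k\to F[\phi]/\overline m$, both uniformly. By symmetry and a small perturbation we may assume $F[\phi]>0$. We solve
\[
  F[v_k]=f_k:=\frac{m_k}{\overline m}\,(1+w_k)\,F[\phi]\quad\text{in }B,
  \qquad w_k:=v_k-\phi=0\quad\text{on }\partial B,
\]
and have to show that $w_k\to0$ uniformly. The maximum principle gives $f_k>0$. So the curvature $H_k$ of the level-sets of $v_k$ is positive, and the divergence theorem bounds it in $L^1$, again independently of the drag.

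To pass to the limit, we use the first variation of the energy,
\[
  \nabla\cdot\big(|\nabla v_k|(\Id-\nu_k\otimes\nu_k)\big)=-f_k\,\nu_k.
\]
We test it with $\psi(w_k)\xi$, where $\xi=\nabla\phi/|\nabla\phi|$ and $\psi\geq0$ is concentrated near the extreme value of $w_k$. This compares
\[
  \int\psi(w_k)\,f_k\;\nu_k\cdot\xi\,dx\qquad\text{with}\qquad\int\psi(w_k)\,F[\phi]\,dx.
\]
If $\nu_k\cdot\xi$ could be replaced by $1$, weak convergence of $m_k$ would suffice, and the factor $1+w_k$ would force $w_k\to0$. Near a negative minimum of $w_k$, the trivial bound $\nu_k\cdot\xi\leq1$ has the right direction. Near a positive maximum, we pair $H_k\geq0$ with $\psi(w_k)$ and find
\[
  \int\psi'(w_k)\,\big(|\nabla v_k|+|\nabla\phi|\big)(1-\nu_k\cdot\xi)\,dx\leq\int\psi(w_k)\,\nabla\cdot\xi\,dx.
\]
Thanks to the term $|\nabla\phi|$, this controls the tilt with respect to Lebesgue measure, which is what we need.

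In both cases, the region where $w_k$ is nearly extremal has vanishing volume and energy. A thin spike of $v_k$ can only be held up by a large Newtonian potential of $f_k$. This is excluded precisely when $p>d/2$.

\section{Existence of the Flow and of the Correctors}\label{sec:existence}

Let $F^*$ be the upper semi-continuous envelope of $F$, viewed as a function of the gradient and the Hessian.

\begin{definition}
An upper semi-continuous function $u$ is a \emph{viscosity sub-solution} of $m\,\partial_tu=F[u]$ if, whenever $\Phi$ is smooth and $u-\Phi$ has a local maximum at a point with $t>0$, we have $m\,\partial_t\Phi\leq F^*[\Phi]$ at that point. It is a \emph{super-solution} if $-u$ is a sub-solution, and a \emph{solution} if it is both.
\end{definition}

We use the following standard facts, which hold when $m>0$ is smooth and $m$, $1/m$, and $\nabla m$ are bounded; see~\cite{ESI,CGG} for constant $m$ and~\cite{BSS,Giga} in general. A bounded sub-solution stays below a bounded super-solution if it does so initially. Problem~\eqref{eq:flow} has a unique bounded continuous solution $u$. If $\Theta$ is smooth and non-decreasing, then $\Theta\circ u$ is the solution with initial value $\Theta\circ u_0$.

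Functions of $x\cdot e$ alone are stationary solutions. Hence $u$ vanishes outside any ball $B_R$ that contains $\supp u_0$, and it does not depend on the values of $m$ outside $B_{2R}$. In particular, \eqref{eq:flow} is well-posed for every smooth $m>0$. Take a cut-off function $\zeta\in C_c^\infty(B_{3R};[0,1])$ with $\zeta=1$ on $B_{2R}$. Replacing each drag $m$ by $\zeta m+(1-\zeta)\lambda$ and extending periodically changes neither the solutions in $B_{2R}$ nor admissibility. So from now on we work on the torus $\T=\R^d/(8R\Z)^d$.

For $\delta>0$ and a smooth function $v$, set
\[
  \omega_\delta[v]:=\sqrt{|\nabla v|^2+\delta^2},\qquad
  \nu_\delta[v]:=\frac{\nabla v}{\omega_\delta[v]},\qquad
  H_\delta[v]:=\nabla\cdot\nu_\delta[v],
\]
and
\[
  F_\delta[v]:=\omega_\delta[v]\,H_\delta[v]=\big(\Id-\nu_\delta[v]\otimes\nu_\delta[v]\big):\nabla^2v.
\]
The matrix on the right has eigenvalues in $(0,1]$ and trace at least $d-1$. We will often use that $\nu_\delta[v]\cdot\nabla v\geq\omega_\delta[v]-\delta$.

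\begin{lemma}[Regularized Flow]\label{lem:flow}
Let $m\geq\lambda$ and $u_0$ be smooth on $\T$. Then
\begin{equation}\label{eq:flow_delta}
  m\,\partial_tu^\delta=F_\delta[u^\delta],\qquad u^\delta(\cdot,0)=u_0
\end{equation}
has a smooth global solution. As $\delta\downarrow0$, it converges uniformly on bounded time intervals to the solution $u$ of~\eqref{eq:flow}. The function $u$ is locally Lipschitz, and $|\partial_tu|\leq d\|\nabla^2u_0\|_\infty/\lambda$.
\end{lemma}

\begin{proof}
The function $\partial_tu^\delta$ solves the linearized equation, which has no term of order zero. So it obeys the stated bound by the maximum principle. A spatial derivative $\partial_iu^\delta$ solves the same equation with the source $-\partial_im\,\partial_tu^\delta$. Hence $|\nabla u^\delta|\leq C(1+t)$, with $C$ depending on $m$ but not on $\delta$. Given this gradient bound, global existence follows from the classical theory~\cite{LSU}. Every limit point of $u^\delta$ is a viscosity solution by stability, as in~\cite[Section 4]{ESI}, and so it equals $u$.
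\end{proof}

The next lemma constructs the correctors. Its second step is our first use of compensated compactness.

\begin{lemma}[Correctors]\label{lem:corrector}
Let $B$ be a ball and let $\phi,a\in C^\infty(\overline B)$ satisfy $\nabla\phi\neq0$, $F[\phi]>0$, and $a>0$ on $\overline B$. For small $\delta$ there is a solution $v^\delta\in C^\infty(\overline B)$ of
\begin{equation}\label{eq:corrector}
  F_\delta[v^\delta]=a\,(1+v^\delta-\phi)\quad\text{in }B,\qquad v^\delta=\phi\quad\text{on }\partial B.
\end{equation}
Along a sequence $\delta\downarrow0$, it converges uniformly to a Lipschitz function $v$ with
\[
  -1\leq v-\phi\leq\osc_B\phi.
\]
Set $f:=a(1+v-\phi)\geq0$. There is a vector field $\sigma$ with $|\sigma|\leq1$ and $|\nabla v|\,\sigma=\nabla v$ a.e.\ such that
\begin{equation}\label{eq:calibration}
  0\leq-\int_B\sigma\cdot\nabla\zeta\,dx\leq|\partial B|\max\zeta
\end{equation}
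for all Lipschitz functions $\zeta\geq0$ that vanish on $\partial B$, and
\begin{equation}\label{eq:stress}
  \int_B|\nabla v|\,(\Id-\sigma\otimes\sigma):(\nabla_xb)(x,v)\,dx=\int_Bf\,\sigma\cdot b(x,v)\,dx
\end{equation}
for all $b\in C^1(\overline B\times\R;\R^d)$ with $b(x,\phi(x))=0$ for $x\in\partial B$.
\end{lemma}

\begin{proof}
\emph{Step 1 -- A priori estimates and existence:} Let $\delta$ be so small that $F_\delta[\phi]>0$ on $\overline B$, and let $v^\delta$ solve~\eqref{eq:corrector}. At an interior minimum of $v^\delta-\phi$ we have $F_\delta[v^\delta]\geq F_\delta[\phi]>0$. Hence $v^\delta-\phi>-1$ everywhere. It follows that $F_\delta[v^\delta]>0$, and so $v^\delta\leq\max_{\partial B}\phi$.

Write $B=B_r(x_0)$ and $\phi_\pm:=\phi\pm K(r^2-|x-x_0|^2)$. For large $K$, independent of $\delta$, we have $F_\delta[\phi_+]<0$ and $F_\delta[\phi_-]>\max a$. Thus $v^\delta-\phi_+$ has no positive maximum and $v^\delta-\phi_-$ has no negative minimum. This bounds $\nabla v^\delta$ on $\partial B$. At an interior maximum of $|\nabla v^\delta|^2$, differentiating~\eqref{eq:corrector} in the direction $\nabla v^\delta$ gives
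\[
  0\geq a|\nabla v^\delta|^2-C|\nabla v^\delta|,
\]
where $C$ depends only on the $C^1$ norms of $a$ and $\phi$. So $\nabla v^\delta$ is bounded independently of $\delta$.

The same estimates hold with $sa+(1-s)F_\delta[\phi]$ in place of $a$, for $s\in[0,1]$. For $s=0$ the solution is $\phi$. The linearized problem is invertible because the right-hand side is increasing in $v^\delta$. Existence follows from the H\"older estimates for the gradient and the method of continuity~\cite[Chapters 13 and 17]{GT}.

\emph{Step 2 -- Compensated compactness:} Abbreviate $\omega^\delta=\omega_\delta[v^\delta]$, and likewise $\nu^\delta$ and $H^\delta$. Along a sequence, $v^\delta\to v$ uniformly and $\nu^\delta\rightharpoonup\sigma$ weakly-$*$ in $L^\infty$. By Step 1,
\[
  H^\delta>0,\qquad\int_BH^\delta\,dx\leq|\partial B|.
\]
This gives~\eqref{eq:calibration}. As $v^\delta=v$ on $\partial B$, it also gives
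\[
  \int_B(\omega^\delta-\delta)\,dx\leq\int_B\nu^\delta\cdot\nabla v\,dx-\int_BH^\delta(v^\delta-v)\,dx\longrightarrow\int_B\sigma\cdot\nabla v\,dx.
\]
Every weak-$*$ limit of $\omega^\delta$ is at least $|\nabla v|$, and $\sigma\cdot\nabla v\leq|\nabla v|$. Therefore $\omega^\delta\rightharpoonup|\nabla v|$ and $|\nabla v|\sigma=\nabla v$. On $\{\nabla v\neq0\}$ we have $|\sigma|=1\geq|\nu^\delta|$, so $\nu^\delta\to\sigma$ strongly in $L^2$ there. On $\{\nabla v=0\}$ we have $\omega^\delta\to0$ in $L^1$. Since $\omega^\delta$ is uniformly bounded,
\begin{equation}\label{eq:stress_limit}
  \omega^\delta(\Id-\nu^\delta\otimes\nu^\delta)\rightharpoonup|\nabla v|(\Id-\sigma\otimes\sigma)\quad\text{weakly-$*$ in }L^\infty.
\end{equation}

\emph{Step 3 -- Argument for~\eqref{eq:stress}:} A direct computation shows
\[
  \nabla\cdot\big(\omega^\delta(\Id-\nu^\delta\otimes\nu^\delta)\big)=-F_\delta[v^\delta]\,\nu^\delta,
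  \qquad
  \omega^\delta(\Id-\nu^\delta\otimes\nu^\delta)\nabla v^\delta=\delta^2\nu^\delta.
\]
Test the first identity with $b(x,v^\delta)$, which vanishes on $\partial B$. By the second identity, the term with the derivative of $b$ in its last argument is $O(\delta^2)$. We conclude by~\eqref{eq:stress_limit} and the uniform convergence $F_\delta[v^\delta]\to f$.
\end{proof}

\section{Convergence to the Viscosity Solution}\label{sec:viscosity}

The heart of the matter is that the correctors vanish in the limit.

\begin{proposition}\label{pro:corrector}
Let $m_k$ be admissible with limit $\overline m$, and let $B$ and $\phi$ be as in Lemma~\ref{lem:corrector}. Let $v_k$, $\sigma_k$, and $f_k$ be given by that lemma for $a=m_kF[\phi]/\overline m$. Then $w_k:=v_k-\phi\to0$ uniformly on $\overline B$.
\end{proposition}

\begin{proof}
All integrals are over $B$. The constants $c,C>0$ depend only on $B$, $\phi$, $\overline m$, and $\Lambda$. We write
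\[
  \xi:=\frac{\nabla\phi}{|\nabla\phi|},\qquad
  \kappa:=\nabla\cdot\xi=\frac{F[\phi]}{|\nabla\phi|}\geq c,\qquad
  \alpha_k:=\sigma_k\cdot\xi\in[-1,1].
\]

\emph{Step 1 -- Compactness and set-up:} We have $|w_k|\leq C$ and $0\leq f_k\leq Cm_k$. Applying~\eqref{eq:calibration} to the positive and negative parts of $w_k$ gives
\[
  \int|\nabla v_k|=\int\sigma_k\cdot\nabla\phi+\int\sigma_k\cdot\nabla w_k\leq\int|\nabla\phi|+|\partial B|.
\]
So $w_k$ is bounded in $BV$. Suppose that the claim is false. Then along a subsequence $w_k\to w$ a.e., and for one of the two signs
\[
  \max_{\overline B}(\pm w_k)\to\ell>0.
\]
Let $0<\tau\leq\ell/2$, to be chosen below, and put $j:=\ell-\tau\geq\ell/2$. Define
\[
  \psi(s):=(\pm s-j)_+^2,\qquad\Psi(s):=\pm\tfrac13(\pm s-j)_+^3,
\]
so that $\Psi'=\psi$ and $\psi'=\pm|\psi'|$. Under the integrals below, these functions are evaluated at $w_k$. They vanish near $\partial B$. For large $k$ we have $\pm w_k-j\leq2\tau$, and hence
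\begin{equation}\label{eq:psi}
  \psi\leq\tau|\psi'|,\qquad|\Psi|\leq\tau\psi.
\end{equation}
We will show that, for small $\tau$,
\begin{equation}\label{eq:goal}
  I_k:=\int\psi\to0\qquad\text{and}\qquad T_k:=\int\psi\,|\nabla v_k|\,(1-\alpha_k)\to0.
\end{equation}

\emph{Step 2 -- The first variation:} Note that $\alpha_k|\nabla v_k|=\xi\cdot\nabla v_k=|\nabla\phi|+\xi\cdot\nabla w_k$. So for every smooth $g$,
\begin{equation}\label{eq:parts}
  \int g\,\psi\,|\nabla v_k|
  =\int g\,\psi\,|\nabla v_k|(1-\alpha_k)+\int g\,\psi\,|\nabla\phi|-\int\Psi\,\nabla\cdot(g\xi).
\end{equation}
The choice $g=1$ gives
\begin{equation}\label{eq:area}
  \int\psi\,|\nabla v_k|\leq T_k+CI_k.
\end{equation}
Now use~\eqref{eq:stress} with $b(x,s)=\psi(s-\phi(x))\,\xi(x)$. It reads
\[
  \int\psi f_k\alpha_k-\int\kappa\,\psi\,|\nabla v_k|
  =-\int|\nabla v_k|\Big(\psi'\,|\nabla\phi|\,(1-\alpha_k^2)+\psi\;\sigma_k\cdot(\sigma_k\cdot\nabla)\xi\Big).
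\]
Since $|\xi|=1$, the vector $(\sigma_k\cdot\nabla)\xi$ is orthogonal to $\xi$. Young's inequality and~\eqref{eq:psi} therefore yield
\[
  \psi\,\big|\sigma_k\cdot(\sigma_k\cdot\nabla)\xi\big|
  \leq C\psi\sqrt{1-\alpha_k^2}
  \leq|\psi'|\,|\nabla\phi|\,(1-\alpha_k^2)+C\tau\psi.
\]
It follows that
\[
  \pm\Big(\int\psi f_k\alpha_k-\int\kappa\,\psi\,|\nabla v_k|\Big)\leq C\tau\int\psi\,|\nabla v_k|.
\]
We insert~\eqref{eq:parts} with $g=\kappa$ on the left and~\eqref{eq:area} on the right. This gives
\begin{equation}\label{eq:master}
  \pm\Big(\int\psi\,\big(f_k\alpha_k-F[\phi]\big)-\int\kappa\,\psi\,|\nabla v_k|(1-\alpha_k)\Big)\leq C\tau\,(T_k+I_k).
\end{equation}

\emph{Step 3 -- Averaging the drag:} We have $\pm w_k\geq j$ wherever $\psi(w_k)\neq0$. Moreover, $\psi(w_k)\to\psi(w)$ strongly in $L^{p'}$, while $m_k/\overline m\rightharpoonup1$ weakly in $L^p$. Hence, as $k\to\infty$,
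\begin{equation}\label{eq:average}
\begin{aligned}
  \pm\int\psi\,\big(f_k-F[\phi]\big)
  &\geq\pm\int\psi\,F[\phi]\Big(\frac{m_k}{\overline m}(1\pm j)-1\Big)\\
  &=j\int\psi\,F[\phi]+o(1)\ \geq\ c\,\ell\,I_k+o(1).
\end{aligned}
\end{equation}

\emph{Step 4 -- Argument for~\eqref{eq:goal}, lower sign:} As $f_k\geq0$, we have $f_k\alpha_k\leq f_k$. So~\eqref{eq:master} and~\eqref{eq:average} imply
\[
  c\,\ell\,I_k+c\,T_k\leq C\tau\,(T_k+I_k)+o(1).
\]
For small $\tau$ this is~\eqref{eq:goal}.

\emph{Step 5 -- Argument for~\eqref{eq:goal}, upper sign:} We have the pointwise identity
\[
  (\sigma_k-\xi)\cdot\nabla w_k=\big(|\nabla v_k|+|\nabla\phi|\big)(1-\alpha_k).
\]
The first inequality in~\eqref{eq:calibration} with $\zeta=\psi(w_k)$ thus gives
\[
  \int\psi'\,\big(|\nabla v_k|+|\nabla\phi|\big)(1-\alpha_k)
  =\int(\sigma_k-\xi)\cdot\nabla\big(\psi(w_k)\big)\leq\int\kappa\,\psi.
\]
By~\eqref{eq:psi}, we obtain
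\begin{equation}\label{eq:tilt}
  T_k+\int\psi\,(1-\alpha_k)\leq C\tau I_k.
\end{equation}
For $M\geq1$ we have $f_k(1-\alpha_k)\leq CM(1-\alpha_k)+C(m_k-M)_+$. So~\eqref{eq:master}, \eqref{eq:average}, and~\eqref{eq:tilt} yield
\begin{align*}
  c\,\ell\,I_k&\leq\int\psi\,f_k(1-\alpha_k)+C\tau I_k+o(1)\\
  &\leq CM\tau I_k+C\int\psi\,(m_k-M)_++o(1).
\end{align*}
The sequence $(m_k-M)_+$ is bounded in $L^p$, and $(m_k-M)_+\leq M^{1-p}m_k^p$. By~\eqref{eq:moment}, each of its weak limits is at most $\Lambda M^{1-p}$ almost everywhere. Hence $I:=\lim_kI_k=\int\psi(w)$ satisfies
\[
  c\,\ell\,I\leq C\big(M\tau+M^{1-p}\big)I.
\]
Since $p>1$, we can choose first $M$ large and then $\tau$ small to get $I=0$. Then $T_k\to0$ by~\eqref{eq:tilt}.

\emph{Step 6 -- Conclusion:} Fix $\tau$ such that~\eqref{eq:goal} holds, and fix $\rho>0$ with $\rho\max|\nabla\phi|\leq\tau/4$. Let $x_k$ be a maximum point of $\pm w_k$, and define
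\[
  z_k:=\big(\pm(v_k-v_k(x_k))+\tau/4\big)_+\qquad\text{on }B\cap B_\rho(x_k).
\]
On the set $\{z_k>0\}$ we have, for large $k$,
\[
  \pm w_k\geq\max(\pm w_k)-\tau/2\geq j+\tau/4.
\]
So this set is compactly contained in $B$, and $z_k$ extends by zero to a Lipschitz function on $B_\rho(x_k)$. Furthermore, $\psi(w_k)\geq\tau^2/16$ on it. By~\eqref{eq:goal} and~\eqref{eq:area},
\begin{equation}\label{eq:small}
  |\{z_k>0\}|+\int_{B_\rho(x_k)}|\nabla z_k|\to0.
\end{equation}

Consider~\eqref{eq:stress} with $b(x,s)=\beta(s)X(x)$, where $X\in C_c^1(B;\R^d)$. No derivative of $\beta$ appears. By approximation, the identity therefore holds when $\beta$ is the indicator function of an interval and $X$ is Lipschitz with compact support in $B$. A Lipschitz field that vanishes outside $B_\rho(x_k)$ can be cut off near $\partial B$ without changing it near $\{z_k>0\}$. Hence $z_k$ satisfies hypothesis~\eqref{eq:variation} of Lemma~\ref{lem:pointwise} below with $g=f_k\mathbf 1_B$. For large $k$, that lemma gives
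\[
  \frac\tau4=z_k(x_k)\leq C\rho^{1-d}\int_{B_\rho(x_k)}|\nabla z_k|+C\int_{\{z_k>0\}}\frac{f_k}{|x-x_k|^{d-2}}\,dx.
\]
The sequence $f_k$ is bounded in $L^p$, and $|x|^{2-d}\in L^{p'}_{loc}$ because $p>d/2$. So the right-hand side tends to zero by H\"older's inequality and~\eqref{eq:small}. This is a contradiction.
\end{proof}

Applying Proposition~\ref{pro:corrector} to $\phi$ or to $-\phi$, and recalling~\eqref{eq:corrector}, we obtain the following. Suppose that $\nabla\phi\neq0$ and $F[\phi]\neq0$ on $\overline B$, and let $\eta>0$. Then for every large $k$ there are arbitrarily small $\delta>0$ and functions $v\in C^\infty(\overline B)$ with
\begin{equation}\label{eq:perturbed}
  |v-\phi|\leq\eta,\qquad\Big|\frac{F_\delta[v]}{m_k}-\frac{F[\phi]}{\overline m}\Big|\leq\eta\qquad\text{on }\overline B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:viscosity}]
The functions $u_k$ are uniformly bounded. Consider the half-relaxed limits
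\[
  \overline u(x,t):=\limsup_{k\to\infty,\ (y,s)\to(x,t)}u_k(y,s),\qquad
  \underline u(x,t):=\liminf_{k\to\infty,\ (y,s)\to(x,t)}u_k(y,s).
\]
By Lemma~\ref{lem:flow} we have $|u_k-u_0|\leq Ct$, so both limits equal $u_0$ at $t=0$. We claim that $\overline u$ is a sub-solution of $\overline m\,\partial_tu=F[u]$. By symmetry, $\underline u$ is then a super-solution. The comparison principle gives $\overline u\leq u\leq\underline u$, which means uniform convergence on $\T\times[0,T]$.

Let $\Phi$ be smooth, and let $\overline u-\Phi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. We may assume that the maximum is strict and equal to zero.

\emph{Step 1 -- Non-vanishing gradient:} Suppose that $\nabla\Phi\neq0$ and $\overline m\,\partial_t\Phi>F[\Phi]$ at $(x_0,t_0)$. Put
\[
  \phi(x):=\Phi(x,t_0)+\theta|x-x_0|^2,\qquad\text{so that}\quad F[\phi](x_0)=F[\Phi](x_0,t_0)+2(d-1)\theta.
\]
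We can choose $\theta>0$, $a\in\R$, and a small ball $B=B_r(x_0)$ with $r<t_0$ such that
\[
  \overline u\leq\Phi,\qquad\nabla\phi\neq0,\qquad F[\phi]\neq0,\qquad\frac{F[\phi]}{\overline m}<a<\partial_t\Phi
  \qquad\text{on }\overline B\times[t_0-r,t_0+r].
\]
If $r'\in(0,r)$ is small, then $\Phi<\phi+a(t-t_0)$ on the parabolic boundary of $Q:=B\times(t_0-r,t_0+r')$. So there is $\eta>0$ such that $F[\phi]/\overline m+\eta<a$ on $\overline B$ and, for large $k$,
\[
  u_k\leq\phi+a(t-t_0)-4\eta\qquad\text{on the parabolic boundary of }Q.
\]
Fix such a $k$. Take $\delta$ and $v$ as in~\eqref{eq:perturbed}, with $\delta$ so small that the solution $u_k^\delta$ of~\eqref{eq:flow_delta} satisfies $|u_k^\delta-u_k|\leq\eta$ on $\overline Q$. As $m_ka>F_\delta[v]$, the function $v+a(t-t_0)-2\eta$ is a strict classical super-solution of the equation in~\eqref{eq:flow_delta}. It lies above $u_k^\delta$ on the parabolic boundary of $Q$, and hence in $Q$. Therefore
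\[
  u_k^\delta\leq\phi+a(t-t_0)-\eta\qquad\text{in }Q.
\]
Letting $\delta\downarrow0$ and then $k\to\infty$ gives $\overline u(x_0,t_0)\leq\Phi(x_0,t_0)-\eta$, a contradiction.

\emph{Step 2 -- Vanishing gradient and Hessian:} Suppose that $\nabla\Phi=0$ and $\nabla^2\Phi=0$ at $(x_0,t_0)$. Along a subsequence, $u_k-\Phi$ has local maxima at points converging to $(x_0,t_0)$. At these points $m_k\,\partial_t\Phi\leq C|\nabla^2\Phi|\to0$. Since $m_k\geq\lambda$, we get $\partial_t\Phi(x_0,t_0)\leq0$.

\emph{Step 3 -- The general case:} We follow Barles and Georgelin~\cite{BG}. The functions
\[
  (x,y,t)\mapsto\overline u(x,t)-n|x-y|^4-\Phi(y,t)
\]
have local maxima at points $(x_n,y_n,t_n)\to(x_0,x_0,t_0)$ as $n\to\infty$. If $x_n\neq y_n$, then $\nabla\Phi(y_n,t_n)\neq0$, and Step 1 applies to the test function $\Phi(x-x_n+y_n,t)$. If $x_n=y_n$, then $\nabla^2\Phi(y_n,t_n)\geq0$, and Step 2 applied to $n|x-y_n|^4+\Phi(y_n,t)$ gives $\partial_t\Phi(y_n,t_n)\leq0$. In both cases
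\[
  \overline m(x_n)\,\partial_t\Phi(y_n,t_n)\leq F^*[\Phi](y_n,t_n).
\]
The claim follows as $n\to\infty$, by the upper semi-continuity of $F^*$.
\end{proof}

\section{Energy Convergence -- Proof of the Strong Convergence Result}\label{sec:energy}

We now make the first computation of Section~\ref{sec:idea} rigorous.

\begin{proposition}[$L^1$ Bound]\label{pro:L1}
Let $m>0$ be smooth on $\T$, and let $u^\delta$ solve~\eqref{eq:flow_delta}. Then
\[
  t\mapsto\int_\T\big|H_\delta[u^\delta]\big|\,dx\qquad\text{and}\qquad t\mapsto\int_\T\omega_\delta[u^\delta]\,dx
\]
are non-increasing.
\end{proposition}

\begin{proof}
Write $\omega$, $\nu$, and $H$ for the quantities associated to $u^\delta$, and let $q:=\partial_tu^\delta$. Since $mq=\omega H$, we have $\sign H=\sign q$. This gives the second claim, as
\[
  \frac{d}{dt}\int\omega\,dx=-\int Hq\,dx\leq0.
\]
Next, $\partial_tH=\nabla\cdot(A\nabla q)$ with $A=(\Id-\nu\otimes\nu)/\omega\geq0$. Hence, for a.e.\ $t$,
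\begin{align*}
  \frac{d}{dt}\int|H|\,dx&=\int\sign(q)\,\partial_tH\,dx
  =\lim_{n\to\infty}\int\tanh(nq)\,\nabla\cdot(A\nabla q)\,dx\\
  &=-\lim_{n\to\infty}\int n\tanh'(nq)\,\nabla q\cdot A\nabla q\,dx\leq0.\qedhere
\end{align*}
\end{proof}

In particular, $E(u(\cdot,t))\leq E(u_0)$ for every solution of~\eqref{eq:flow}.

\begin{proof}[Proof of Theorem~\ref{the:strong}]
Fix $t\geq0$ and drop it from the notation.

\emph{Step 1 -- Well-prepared data:} Assume first that
\begin{equation}\label{eq:prepared}
  \Gamma:=\sup_{\delta>0}\int_\T\big|H_\delta[u_0]\big|\,dx<\infty.
\end{equation}
The function $u$ is Lipschitz by Lemma~\ref{lem:flow}. An integration by parts and Proposition~\ref{pro:L1} give
\begin{align*}
  E(u_k^\delta)-\delta|\T|&\leq\int\nu_\delta[u_k^\delta]\cdot\nabla u\,dx-\int H_\delta[u_k^\delta]\,(u_k^\delta-u)\,dx\\
  &\leq E(u)+\Gamma\|u_k^\delta-u\|_\infty.
\end{align*}
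Let $\delta\downarrow0$ and use the lower semi-continuity of $E$. Exchanging the roles of $m_k$ and $\overline m$ as well, we arrive at
\[
  |E(u_k)-E(u)|\leq\Gamma\|u_k-u\|_\infty.
\]
The right-hand side tends to zero by Theorem~\ref{the:viscosity}.

\emph{Step 2 -- Relabeled data are well-prepared:} Let $\theta\geq0$ be smooth and supported in a compact interval of regular values of $u_0$. Assume that $\theta$ is first non-decreasing and then non-increasing, and set $\Theta(c):=\int_0^c\theta$. We claim that $\Theta\circ u_0$ satisfies~\eqref{eq:prepared}; compare~\cite[Lemma 2.1]{ESIV}.

On the compact set $\{u_0\in\supp\theta\}$ we have $|\nabla u_0|\geq\mu$ for some $\mu>0$, and outside this set $H_\delta[\Theta\circ u_0]=0$. Put
\[
  \xi_0:=\frac{\nabla u_0}{|\nabla u_0|},\qquad y:=\frac{\theta(u_0)|\nabla u_0|}{\delta},\qquad S(y):=\frac{y}{\sqrt{1+y^2}}.
\]
Then $\nu_\delta[\Theta\circ u_0]=S(y)\xi_0$, and
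\[
  H_\delta[\Theta\circ u_0]=S(y)\,\nabla\cdot\xi_0+yS'(y)\;\xi_0\cdot\nabla\log|\nabla u_0|+\frac1\delta S'(y)\,\theta'(u_0)|\nabla u_0|^2.
\]
The first two terms are bounded uniformly in $\delta$. As $S'$ is decreasing on $[0,\infty)$, the co-area formula bounds the $L^1$ norm of the third by
\[
  C\int_\R\frac1\delta S'\Big(\frac{\mu\theta(c)}{\delta}\Big)|\theta'(c)|\,dc\leq\frac{2C}{\mu}.
\]
This proves the claim.

\emph{Step 3 -- General data:} Let $\eta>0$. By Sard's theorem, the critical values of $u_0$ form a compact null set. So there are finitely many functions $\theta_1,\dots,\theta_N\leq1$ as in Step 2, with disjoint supports, such that $\theta_0:=1-\sum_{i=1}^N\theta_i$ satisfies
\[
  \int\theta_0(u_0)|\nabla u_0|\,dx\leq\eta.
\]
Let $\Theta_i(c):=\int_0^c\theta_i$. The function $\Theta_i\circ u_k$ is the solution starting from $\Theta_i\circ u_0$. Hence $E(\Theta_0\circ u_k)\leq\eta$, while $E(\Theta_i\circ u_k)\to E(\Theta_i\circ u)$ for $i\geq1$ by Steps 1 and 2. Therefore
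\[
  \limsup_{k\to\infty}E(u_k)=\limsup_{k\to\infty}\sum_{i=0}^NE(\Theta_i\circ u_k)
  \leq\eta+\sum_{i=1}^NE(\Theta_i\circ u)\leq\eta+E(u).
\]
Together with lower semi-continuity, this proves $E(u_k)\to E(u)$.

\emph{Step 4 -- Argument for~\eqref{eq:perimeters}:} Let $P_k(c):=\Per(\{u_k>c\})$ and $P(c):=\Per(\{u>c\})$. Whenever $|\{u=c\}|=0$, the sets converge in $L^1$, so $\liminf_kP_k(c)\geq P(c)$. Thus $\int(P-P_k)_+\,dc\to0$ by dominated convergence. Since also $\int P_k\,dc\to\int P\,dc$, we obtain~\eqref{eq:perimeters}.
\end{proof}

\section{A Pointwise Estimate}\label{sec:pointwise}

It remains to prove the estimate used in Step 6 of the proof of Proposition~\ref{pro:corrector}. We apply the monotonicity formula~\cite{Allard} to each level-set, down to a radius that depends on the level.

\begin{lemma}\label{lem:pointwise}
Let $z\geq0$ be Lipschitz on $B_\rho(x_0)$, write $n=\nabla z/|\nabla z|$, and let $g\geq0$ be bounded and measurable. Assume that
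\begin{equation}\label{eq:variation}
  \Big|\int_{\{z\in J\}}|\nabla z|\,(\Id-n\otimes n):\nabla X\,dx\Big|\leq\int_{\{z\in J\}}g\,|X|\,dx
\end{equation}
for every interval $J\subset(0,\infty)$ and every Lipschitz vector field $X$ that vanishes outside $B_\rho(x_0)$. If $|\{z>0\}|\leq\frac12|B_\rho|$, then
\[
  z(x_0)\leq C_d\Big(\rho^{1-d}\int_{B_\rho(x_0)}|\nabla z|\,dx+\int_{\{z>0\}}\frac{g}{|x-x_0|^{d-2}}\,dx\Big).
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. For an interval $J\subset(0,\infty)$ and $0<r\leq\rho$, define
\[
  D_J(r):=r^{1-d}\int_{B_r\cap\{z\in J\}}|\nabla z|\,dx=r^{1-d}\int_J\Per(\{z>c\};B_r)\,dc.
\]

\emph{Step 1 -- Monotonicity:} Take $X(x)=\gamma(|x|)\,x$ with $\gamma(s)=(\max\{s,r\}^{1-d}-\rho^{1-d})_+$. Then $|X|\leq|x|^{2-d}$. Since $\gamma'\leq0$,
\[
  (\Id-n\otimes n):\nabla X\geq(d-1)\gamma(|x|)+|x|\,\gamma'(|x|)
  =(d-1)\big(r^{1-d}\mathbf 1_{B_r}-\rho^{1-d}\mathbf 1_{B_\rho}\big).
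\]
So~\eqref{eq:variation} gives
\begin{equation}\label{eq:monotonicity}
  D_J(r)\leq D_J(\rho)+\frac1{d-1}\int_{\{z\in J\}}g\,|x|^{2-d}\,dx.
\end{equation}

\emph{Step 2 -- A radius for each level:} Let $r_i:=2^{-i}\rho$. For $0<c<z(0)$, the set $\{z>c\}$ contains a neighborhood of the origin. Let $i(c)\geq0$ be the smallest index $i$ for which it fills more than half of $B_{r_{i+1}}$. For this index, it fills at least the fraction $2^{-d-1}$ of $B_{r_i}$. It also fills at most half of $B_{r_i}$, by minimality if $i\geq1$ and by assumption if $i=0$. The relative isoperimetric inequality yields
\[
  \Per(\{z>c\};B_{r_{i(c)}})\geq c_d\,r_{i(c)}^{d-1}.
\]

\emph{Step 3 -- Conclusion:} The index $i(c)$ is non-decreasing in $c$. So the sets $J_i:=\{c:i(c)=i\}$ are disjoint intervals that cover $(0,z(0))$. By Step 2, we have $c_d|J_i|\leq D_{J_i}(r_i)$. We insert~\eqref{eq:monotonicity} and sum over $i$.
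\end{proof}

\section{Construction of a Medium without Uniform Homogenization}\label{sec:example}

We finish by showing that the moment condition in Corollary~\ref{cor:random} cannot be relaxed below $d/2$.

\begin{proof}[Proof of Proposition~\ref{pro:sharp}]
Choose exponents $q$ and $\gamma$ with $p<q<d/2$ and $2<\gamma<d/q$. Let $(M_z)_{z\in\Z^d}$ be independent with $\mathbb P(M_z>s)=s^{-q}$ for $s\geq1$. Let $Y$ be uniformly distributed in $[0,1)^d$ and independent of them. Take $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/4}$, and define
\[
  m(x):=1+\sum_{z\in\Z^d}M_z\,\zeta(x-z-Y).
\]
This field is smooth, stationary, and ergodic, and $\mathbb E[m(0)^p]<\infty$.

The probability that $M_z\leq n^\gamma$ for all $|z|\leq n/2$ is at most $\exp(-cn^{d-\gamma q})$, which is summable in $n$. By the Borel--Cantelli lemma, almost surely for all large $n$ there is a ball $B_{1/(4n)}(x_n)\subset B_1$ on which $m(nx)\geq n^\gamma$. The function
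\[
  U_n(x,t):=\big(1-16n^2|x-x_n|^2-32(d-1)\,n^{2-\gamma}\,t\big)_+
\]
is supported in the closure of this ball. Where it is positive,
\[
  m(nx)\,\partial_tU_n\leq-32(d-1)n^2=F^*[U_n].
\]
So $U_n$ is a sub-solution for the drag $m(n\,\cdot)$.

Now let $u_0\geq0$ satisfy $u_0\geq1$ on $B_1$. By comparison, for every fixed $t$,
\[
  \max_xu_{1/n}(x,t)\geq1-32(d-1)\,n^{2-\gamma}\,t\longrightarrow1.
\]
In contrast, the solution with any constant drag vanishes identically after a finite time, by comparison with shrinking spheres. So $u_{1/n}$ does not converge to it uniformly.
\end{proof}

\section*{AI-Declaration}
This manuscript, including its proofs, was written by an AI system.

\end{document}
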